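\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Cuspidal isogenies and Tate--Shafarevich groups]{A note on cuspidal isogenies and Tate--Shafarevich groups of non-square order}
\author{Claude}
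\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Konstantinou's theorem, conjectured by Stein, that for each square-free $n\geq 1$ some abelian variety over $\Q$ has a finite Tate--Shafarevich group of order $n$ times a square. The proof applies the Cassels--Tate formula to one isogeny out of a twist of a power of $J_0(N)$. It treats every $n$ in the same way and uses no parity theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. The Tate--Shafarevich group $\Sha(A/K)$ measures the failure of the Hasse principle for torsors under $A$. It is expected to be finite, and one may then ask which classes in $\Q^\times/\Q^{\times 2}$ its order can represent. Stein conjectured that all positive classes occur, already for $K=\Q$, and Konstantinou \cite{Kon} proved this. The purpose of this note is to give a simpler proof.

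\begin{theorem}[=Corollary \ref{cor:main}]
Let $n\geq 1$ be square-free. Then there are an abelian variety $B/\Q$ and an integer $m\geq 1$ such that $\Sha(B/\Q)$ is finite of order $nm^2$.
\end{theorem}

The idea is as follows. Given an isogeny $\phi\colon A\to A'$, the order of $\Sha(A\times A')$ agrees modulo squares with the ratio $|\Sha(A')|/|\Sha(A)|$, so we need not understand either group separately. Over a suitable imaginary quadratic field, and in the absence of rational points, this ratio is $\deg\phi$ times a square. We obtain an isogeny of the required degree from a cuspidal point of order $n$ on $J_0(N)$, and we remove the rational points by twisting.

\subsection{Previous work}
A finite Tate--Shafarevich group has square order in the case of an elliptic curve, by Cassels \cite{Cas}. For a principally polarised abelian variety, Flach's work \cite{Fla} leaves the further possibility of twice a square, and Poonen and Stoll \cite{PS} showed that it occurs. Stein \cite{Ste} realised odd primes $p<25000$ using twists of $E^{p-1}$, for an elliptic curve $E$, with finiteness supplied by Kato's theorem. Keil \cite{Kei} realised $n\in\{1,2,3,5,6,7,10,13\}$ by applying the Cassels--Tate formula to cyclic isogenies of abelian surfaces.

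The closest work is \cite{Kon}. For a prime $p\geq 11$, it expresses the order of $\Sha$ modulo squares, for a twist of $E^{p-1}$ in a cyclotomic tower, in terms of a $p^\infty$-Selmer rank of $E$. That rank is odd by the $p$-parity theorem and the invariance of parity in Galois extensions of odd degree. Torsion is controlled by Mazur's theorem and its extension to $\Z_p$-towers, and the prime-to-$p$ part of $\Sha$ by the squareness results above. The primes $p\leq 7$ are covered by the examples of \cite{PS,Ste}.

None of these ingredients is needed here. We keep three inputs of \cite{Kon}: the Cassels--Tate formula and the theorems of Kato and Rohrlich. We add only Dirichlet's theorem on primes and Ogg's classical computation of the order of a cuspidal divisor.

\subsection{Acknowledgements}
Three ideas are taken from \cite{Kon}: pairing off local terms over a quadratic field in which the bad primes split, combining the theorems of Kato and Rohrlich to get finiteness, and returning to $\Q$ by Weil restriction. The use of isogenies of non-square degree follows \cite{Kei}. Shnidman and Weiss \cite{SW} used quadratic twists of cuspidal isogenies on quotients of $J_0(N)$, together with non-vanishing theorems, to produce elements of order $p$ in $\Sha$. Our construction is a variant of theirs with characters of higher order.

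\section{Isogenies and $\Sha$ modulo squares}

We first give conditions under which the degree of an isogeny determines the order of a Tate--Shafarevich group modulo squares. We then recall the twists to which this will be applied.

\subsection{The formula of Cassels and Tate}

\begin{notation}
The symbol $\square$ stands for the square of a non-zero rational number. Let $\phi\colon A\to A'$ be an isogeny over a number field $K$, with dual $\phi^\vee\colon (A')^\vee\to A^\vee$. If $F$ is $K$ or a completion of $K$, we put
\[
z(\phi/F)=\frac{|\ker(\phi\colon A(F)\to A'(F))|}{|\coker(\phi\colon A(F)\to A'(F))|}.
\]
\end{notation}

The next identity underlies the isogeny invariance of the Birch--Swinnerton-Dyer conjecture. See \cite[Lemma I.7.1 and the proof of Theorem I.7.3]{ADT}, or \cite[\S\S2.1--2.2]{Kei} for this formulation.

\begin{theorem}[Cassels--Tate]\label{thm:CT}
Let $\phi\colon A\to A'$ be an isogeny over a number field $K$. Let $S$ be a finite set of places containing the archimedean places, the places of bad reduction of $A$ and the places dividing $\deg\phi$. If $\Sha(A/K)$ is finite, then so is $\Sha(A'/K)$, and
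\[
\frac{|\Sha(A'/K)|}{|\Sha(A/K)|}=\frac{z(\phi^\vee/K)}{z(\phi/K)}\prod_{v\in S}z(\phi/K_v).
\]
\end{theorem}

\begin{proposition}\label{prop:degree}
Let $\phi\colon A\to A'$ be an isogeny of degree $d$ over $\Q$, and let $K$ be an imaginary quadratic field. Suppose that
\begin{enumerate}
\item the bad primes of $A$ and the primes dividing $d$ split in $K$;
\item $X(K)[p]=0$ for every prime $p\mid d$ and every abelian variety $X$ isogenous to $A$ over $\Q$;
\item $A(K)$ and $\Sha(A/K)$ are finite.
\end{enumerate}
Then $\Sha((A\times A')/K)$ is finite of order $d\cdot\square$.
\end{proposition}

\begin{proof}
The varieties $A$, $A'$, $A^\vee$ and $(A')^\vee$ are isogenous over $\Q$. By (2) and (3), their groups of $K$-points are finite of order prime to $d$. The kernels and cokernels of $\phi$ and $\phi^\vee$ on $K$-points are killed by $d$, so they vanish. Thus $z(\phi/K)=z(\phi^\vee/K)=1$.

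Let $\Sigma$ be the set of primes in (1), and let $S$ consist of the places of $K$ above $\Sigma\cup\{\infty\}$. Above each $\ell\in\Sigma$ there are two places, both with completion $\Q_\ell$. Since $\phi$ is defined over $\Q$, each contributes $z(\phi/\Q_\ell)$. The single archimedean place contributes $z(\phi/\C)=d$. By Theorem \ref{thm:CT}, $\Sha(A'/K)$ is finite and
\[
|\Sha(A/K)|\cdot|\Sha(A'/K)|
=d\cdot\Bigl(|\Sha(A/K)|\prod_{\ell\in\Sigma}z(\phi/\Q_\ell)\Bigr)^{2}.
\]
The left-hand side is the order of $\Sha((A\times A')/K)$.
\end{proof}

\subsection{Twists and Weil restriction}\label{sec:twists}
Let $J/\Q$ be an abelian variety, let $\zeta\in\C$ be a root of unity and put $\cO=\Z[\zeta]$. A $\Z$-basis of $\cO$ identifies $J\otimes_\Z\cO$ with a power of $J$, on which $\cO$ acts by integer matrices. For a character $\psi\colon\Gal(\Qbar/\Q)\to\cO^\times$ of finite order, we write $J_\psi$ for the twist of $J\otimes_\Z\cO$ by $\psi$ (see \cite[\S2]{Mil} or \cite{MRS}). This is an abelian variety over $\Q$. It is identified with $J\otimes_\Z\cO$ over the field cut out by $\psi$, and the Galois action on its points is
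\begin{equation}\label{eq:action}
J_\psi(\Qbar)=J(\Qbar)\otimes_\Z\cO,\qquad g(x\otimes a)=gx\otimes\psi(g)a.
\end{equation}

Now let $K$ be a quadratic field with character $\epsilon$. For an abelian variety $X/K$, the Weil restriction $\Res_{K/\Q}X$ satisfies
\begin{equation}\label{eq:res}
(\Res_{K/\Q}X)(\Q)=X(K),\qquad \Sha((\Res_{K/\Q}X)/\Q)\cong\Sha(X/K),
\end{equation}
the latter by Shapiro's lemma \cite[\S1]{Mil}. If $X$ is defined over $\Q$, then $\Res_{K/\Q}X$ is isogenous to the product of $X$ and its quadratic twist by $\epsilon$. For $X=J_\psi$ this product is $J_\psi\times J_{\psi\epsilon}$.

\section{$\Sha$ of order $n$ times a square}

Fix a square-free integer $n\geq1$. We construct an isogeny of degree $n\cdot\square$ which satisfies the hypotheses of Proposition \ref{prop:degree}. Recall that for a prime $N\geq 5$ the Jacobian $J_0(N)$ of $X_0(N)$ has good reduction away from $N$. By Ogg \cite{Ogg} (see also \cite[II.11.1]{Maz}), the divisor $(0)-(\infty)$ defines a point of $J_0(N)(\Q)$ whose order is the numerator of $(N-1)/12$.

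\begin{notation}\label{not:setup}
By Dirichlet's theorem, choose primes $N>13$ and $q$ with
\[
N\equiv 1 \pmod{12n},\qquad q\equiv -1\pmod{4n}.
\]
These congruences force $q\nmid nN$. Put $J=J_0(N)$, and let $P\in J(\Q)$ be a multiple of $(0)-(\infty)$ of exact order $n$. Let
\[
K=\Q\bigl(\sqrt{1-8nNq}\bigr),
\]
with quadratic character $\epsilon$. The radicand is a square in $\Q_\ell$ for every prime $\ell\mid nNq$, so all such primes split in $K$.

Let $k\geq1$, let $\zeta$ be a primitive $q^k$-th root of unity and put $\cO=\Z[\zeta]$. The group $\Gal(\Q(\mu_{q^{k+1}})/\Q)$ is cyclic of order $(q-1)q^k$, so it has a character $\chi=\chi_k$ with image $\langle\zeta\rangle$. We set
\[
A=J_\chi .
\]
As $\chi$ is unramified away from $q$, the variety $A$ has good reduction away from $Nq$.
\end{notation}

The next two lemmas hold for every $k$.

\begin{lemma}\label{lem:isogeny}
There is an isogeny $\phi\colon A\to A'$ over $\Q$ of degree $n^r$ with $r$ odd.
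\end{lemma}

\begin{proof}
Write $[\Q(\zeta):\Q]=q^{k-1}(q-1)=2r$. Since $q\equiv3\pmod 4$, the integer $r$ is odd and $\Q(\sqrt{-q})\subseteq\Q(\zeta)$. Since $-q\equiv1\pmod{4n}$, every prime factor of $n$ splits in $\Q(\sqrt{-q})$. Hence $n\cO=\fn\overline{\fn}$ for some ideal $\fn\subseteq\cO$, where the bar denotes complex conjugation. The two factors have the same norm, namely $n^r$, and so $|\fn/n\cO|=n^r$.

By \eqref{eq:action}, the Galois group acts on the subgroup $\langle P\rangle\otimes\cO\cong\cO/n\cO$ of $A(\Qbar)$ through multiplication by $\chi$. It therefore preserves the subgroup $C$ corresponding to $\fn/n\cO$. Take $A'=A/C$.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $X$ is isogenous to $A$ over $\Q$ and $p\mid n$ is prime, then $X(K)[p]=0$.
\end{lemma}

\begin{proof}
The prime $q$ is totally ramified in $\Q(\mu_{q^{k+1}})$, so an inertia group at $q$ contains an element $\tau$ with $\chi(\tau)=\zeta$. This element fixes $K$, because $q$ splits in $K$. It acts trivially on the rational Tate module $V_pJ$, because $q\nmid pN$. By \eqref{eq:action}, it acts on $V_pA=V_pJ\otimes\cO$ as multiplication by $\zeta$.

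Let $\Phi$ be the $q^k$-th cyclotomic polynomial. Then $\Phi(\tau)$ kills $V_pA\cong V_pX$, hence also $T_pX$ and its quotient $X[p]$. A point $x\in X(K)[p]$ is fixed by $\tau$, so $0=\Phi(\tau)x=\Phi(1)x=qx$. As $q\neq p$, we get $x=0$.
\end{proof}

For finiteness we use two published results, which we state for our $J=J_0(N)$. Galois characters of finite order are identified with primitive Dirichlet characters. For an abelian variety $X$ over a number field $F$, we write $\Sel(X/F)\subseteq H^1(F,X_{\mathrm{tors}})$ for the direct limit of its $m$-Selmer groups over all $m\geq 1$. By the Mordell--Weil theorem and the exact sequence
\[
0\to X(F)\otimes\Q/\Z\to\Sel(X/F)\to\Sha(X/F)\to0,
\]
this group is finite if and only if $X(F)$ and $\Sha(X/F)$ are both finite.

\begin{theorem}[Rohrlich {\cite[p.~409]{Roh}}]\label{thm:Rohrlich}
Let $f\in S_2(\Gamma_0(N))$ be a newform and $T$ a finite set of primes not dividing $N$. Then $L(f,\psi,1)\neq0$ for all but finitely many primitive Dirichlet characters $\psi$ unramified outside $T\cup\{\infty\}$.
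\end{theorem}

\begin{theorem}[Kato {\cite[Corollary 14.3]{Kat}}]\label{thm:Kato}
Let $F/\Q$ be a finite abelian extension with group $G$, let $\psi$ be a character of $G$, and let $I_\psi$ be the kernel of the induced ring homomorphism $\psi\colon\Z[G]\to\C$. If $L(J,\psi,1)\neq0$, then the subgroup of $\Sel(J/F)$ killed by $I_\psi$ is finite.
\end{theorem}

\begin{lemma}\label{lem:finite}
If $k$ is large enough, then $A(K)$ and $\Sha(A/K)$ are finite.
\end{lemma}

\begin{proof}
Finiteness of the Mordell--Weil group and of $\Sha$ is preserved by isogenies. By \S\ref{sec:twists}, it is therefore enough to show that $\Sel(J_\psi/\Q)$ is finite for $\psi\in\{\chi,\chi\epsilon\}$.

The characters $\chi_k$ and $\chi_k\epsilon$ have orders $q^k$ and $2q^k$, so they are all distinct as $k$ varies. Their conductors involve only $q$ and the primes ramified in $K$, and none of these is $N$. Moreover, $L(J,\psi,s)$ is the product of the $L(f,\psi,s)$ over the finitely many newforms $f\in S_2(\Gamma_0(N))$. By Theorem \ref{thm:Rohrlich}, for large $k$ we have $L(J,\psi,1)\neq0$ for both choices of $\psi$.

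Let $F$ be the field cut out by $\psi$, and put $G=\Gal(F/\Q)$ and $M=\Sel(J/F)$. Then $\Sel(J_\psi/F)=M\otimes\cO$, with $g\in G$ acting as $g\otimes\psi(g)$. The kernel of the restriction map
\[
\Sel(J_\psi/\Q)\longrightarrow(M\otimes\cO)^G
\]
lies in the finite group $H^1(G,J_\psi(F)_{\mathrm{tors}})$. It remains to see that the target is finite. An element $x$ of the target satisfies $(g\otimes1)x=(1\otimes\overline{\psi(g)})x$ for all $g\in G$. By linearity,
\[
(\theta\otimes1)x=(1\otimes\overline{\psi(\theta)})x=0\qquad\text{for all }\theta\in I_\psi.
\]
If we write $x=\sum x_i\otimes e_i$ for a $\Z$-basis $(e_i)$ of $\cO$, this says that $I_\psi$ kills each $x_i\in M$. By Theorem \ref{thm:Kato}, there are only finitely many such $x$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\geq 1$ be square-free. Then there are an abelian variety $B/\Q$ and an integer $m\geq 1$ such that $\Sha(B/\Q)$ is finite of order $nm^2$.
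\end{corollary}

\begin{proof}
Choose $k$ as in Lemma \ref{lem:finite} and $\phi\colon A\to A'$ as in Lemma \ref{lem:isogeny}, and set
\[
B=\Res_{K/\Q}(A\times A').
\]
Hypotheses (1), (2) and (3) of Proposition \ref{prop:degree} hold by Notation \ref{not:setup}, Lemma \ref{lem:torsion} and Lemma \ref{lem:finite} respectively. By that proposition and \eqref{eq:res}, the group $\Sha(B/\Q)$ is finite of order $n^r\cdot\square$. As $r$ is odd, this order is $nm^2$ for a positive rational number $m$. Since $nm^2$ is an integer and $n$ is square-free, $m$ is an integer.
\end{proof}

\end{document}
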